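\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\PSLC}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\PGLC}{\mathrm{PGL}(2,\mathbb{C})}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of Kabaya's parametrization]{A short proof of Kabaya's parametrization of surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabaya parametrized open subsets of the $\PSLC$- and $\SLC$-character varieties of a surface by eigenvalues and twists along a pants decomposition.
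We deduce both parametrizations from one normal form.
Its proof consists of two linear equations for each pair of pants, and the fact that a M\"obius transformation fixing $0$ and $\infty$ is a multiplication.
The matrix generators are products of explicit triangular matrices and a constant matrix of order three.
\end{abstract}

\maketitle

\section{Introduction}

Cutting a surface into pairs of pants is the classical way to put coordinates on a space of representations of its fundamental group.
It gives the Fenchel-Nielsen coordinates for Fuchsian representations, and those of Tan \cite{tan} and Kourouniotis \cite{kourouniotis} for quasi-Fuchsian ones.

Let $S$ be a compact connected oriented surface with genus $g$, with $b$ boundary circles and with $2g-2+b>0$.
Kabaya \cite{kabaya} found an algebraic version of these coordinates, made of an eigenvalue for each pants curve and a twist for each interior pants curve.
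His main results \cite[Theorems 7.1 and 7.2]{kabaya} say that, modulo two finite groups, these numbers parametrize the liftable $\PSLC$-representations which are generic for the decomposition, and that a finite covering of the parameter space does the same for $\SLC$.
The matrices are rational functions of the parameters.
Baldi and Lam \cite{baldi-lam} have recently used this parametrization to construct non-integral variations of Hodge structure.
We give a short proof of both results, with the same parameters and on the same domain (Theorems \ref{thm:PSL} and \ref{thm:SL}).

The original proof places the fixed points of all pants curves in a single projective line.
It derives four formulae which carry them from one pair of pants to the next, and iterates these over the universal cover of the dual graph.
It then assembles a representation along a maximal tree and checks the relations of the resulting HNN extensions.
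One-holed tori and the signs of the eigenvalues are discussed separately.

Two choices make these steps unnecessary.
First, every pair of pants gets its own base point, so all of them can be normalized at once.
Each gluing matrix then occurs in only one equation, and the solutions of that equation are the maps $z\mapsto tz$, where $t$ is exactly Kabaya's twist.
Second, we take the matrices of the pants curves in $\SLC$ but the gluing matrices in $\PSLC$.
The parameter space classifies these mixed objects, with chosen eigenvalues, with no finite ambiguity (Proposition \ref{prop:normal}).
The $\PSLC$ theorem follows by forgetting the signs of the first kind of matrix, and the $\SLC$ theorem by choosing signs for the second kind.

The ingredients have precedents.
Section \ref{sec:graph} describes the fundamental groupoid of a graph of groups \cite{higgins}.
The closest use of such a groupoid is by Kawazumi \cite{kawazumi}, who normalizes a cocycle on each pair of pants and reads the twist from the gluing matrix.
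He treats Fuchsian representations, with six base points in each pair of pants and a normalization that uses hyperbolic geometry and real roots; see also \cite{marche-wolff} for genus two.
Simpson \cite{simpson} glues rigid local systems on pairs of pants to obtain algebraic Fenchel-Nielsen coordinates for punctured spheres.
Choosing eigenlines, and turning around a triangle with a matrix of order three, are devices familiar from Fock and Goncharov \cite{fock-goncharov}.
Related coordinates in any genus are obtained from spectral networks on a branched double cover in \cite{hollands-neitzke}, and from shear coordinates in \cite{bkp}.
Our contribution is the mixed normal form and the deduction of Kabaya's theorems from it.
No result of these papers is used in the proof.

Section \ref{sec:prelim} fixes notation.
Section \ref{sec:pants} treats a pair of pants, and Section \ref{sec:graph} writes down the equations for a general surface.
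In Section \ref{sec:parameters} we define the parameters and solve the gluing equation.
The two theorems are stated and proved in Section \ref{sec:generators}.
Section \ref{sec:example}, which the proof does not need, contains an example and the non-liftable case.

\section{Preliminaries on $\PSLC$}
\label{sec:prelim}

\subsection{Fixed points}
The group $\PSLC=\PGLC$ acts simply transitively on ordered triples of distinct points of $\C P^1$.
It also acts on $\SLC$ by conjugation.
A matrix in $\SLC$ has exactly two fixed points on $\C P^1$ if and only if its eigenvalues $a,a^{-1}$ differ from $\pm1$.
The fixed points are then the eigenlines of $a$ and of $a^{-1}$.
A set of matrices, or a representation, is \emph{irreducible} if it has no common fixed point.

\subsection{Character varieties}
Fix a pants decomposition $C$ of $S$.
It has $n=3g-3+b$ curves.
Together with the boundary circles these are the $m=3g-3+2b$ \emph{pants curves}.
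We consider representations of $\pi_1(S)$ such that
\begin{itemize}
\item[(C1)] the image of every pants curve has exactly two fixed points, and
\item[(C2)] the restriction to every pair of pants is irreducible.
\end{itemize}
Let $X_{SL}(S,C)$ be the set of conjugacy classes of such representations into $\SLC$.
Let $X'_{PSL}(S,C)$ be the set of conjugacy classes of those into $\PSLC$ which lift to $\SLC$.
Two irreducible representations define the same point of the character variety if and only if they are conjugate (\cite{culler-shalen} for $\SLC$, \cite{heusener-porti} for $\PSLC$).
So these sets are subsets of the two character varieties.

\section{Representations of a pair of pants}
\label{sec:pants}

Fix $a_1,a_2,a_3\in\C\setminus\{0,\pm1\}$.
Consider triples $A_1,A_2,A_3\in\SLC$ such that $A_1A_2A_3=I$ and $a_i$ is an eigenvalue of $A_i$.
Write $x_i$ and $y_i$ for the eigenlines of $A_i$ belonging to $a_i$ and $a_i^{-1}$.
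The following is classical; compare \cite[\S 3]{kabaya}.

\begin{proposition}
\label{prop:pants}
\begin{enumerate}
\item Exactly one such triple has $(x_1,x_2,x_3)=(\infty,0,1)$, namely
\begin{equation}
\label{eq:pants}
A_1=\begin{pmatrix} a_1 & a_1^{-1}-a_3/a_2\\ 0 & a_1^{-1}\end{pmatrix},\quad
A_2=\begin{pmatrix} a_2^{-1} & 0\\ a_1/a_3-a_2 & a_2\end{pmatrix},\quad
A_3=(A_1A_2)^{-1}.
\end{equation}
\item Such a triple is irreducible if and only if $a_1^{\pm1}a_2^{\pm1}a_3^{\pm1}\neq1$ for all choices of signs.
In that case the six points $x_i,y_i$ are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The conditions $x_1=\infty$ and $x_2=0$ say that $A_1$ and $A_2$ are triangular with the diagonals shown.
Call their remaining entries $p$ and $q$.
With $u=(1,1)^T$, the condition $x_3=1$ reads $A_1^{-1}u=a_3A_2u$, that is,
\[
a_1^{-1}-p=a_3/a_2,\qquad a_1=a_3(q+a_2).
\]

(2) Applying $A_1A_2A_3=I$ to a common eigenvector gives a relation $a_1^{\pm1}a_2^{\pm1}a_3^{\pm1}=1$.
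Suppose instead that the triple is irreducible.
A point fixed by two of the matrices is fixed by the third, so the six points are distinct, and we may conjugate the triple to \eqref{eq:pants}.
As $A_1$ does not fix $x_2=0$, we have $p\ne0$, that is, $a_1a_2^{-1}a_3\neq1$.
Either eigenvalue of $A_i$ could have been named $a_i$, so all eight inequalities hold.
\end{proof}

\section{Dual graph and cocycles}
\label{sec:graph}

\subsection{Dual graph}
Fix a graph $G\subset S$ dual to $C$, with all edges oriented.
It has a trivalent vertex in each pair of pants, an \emph{interior edge} crossing each curve of $C$ once, and an edge ending at a univalent vertex on each boundary circle.
Let $V$ and $\partial G$ be the sets of trivalent and univalent vertices.
A \emph{half-edge} is an end of an edge at a vertex of $V$.
Given a half-edge $h$, we write $h,h^+,h^-$ for the three half-edges at its vertex in counterclockwise order.
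Throughout the paper,
\begin{center}
\emph{an interior edge $f$ leaves $v$ along the half-edge $h$\\ and arrives at $w$ along the half-edge $k$.}
\end{center}
We allow $v=w$.

Let $\gamma_h$ be the loop which follows $h$ to the boundary of its pair of pants, goes counterclockwise around that hole, and returns.
Composing paths from left to right, we have
\begin{equation}
\label{eq:relations}
\gamma_h\gamma_{h^+}\gamma_{h^-}=1,\qquad f\gamma_kf^{-1}=\gamma_h^{-1}.
\end{equation}

\subsection{Cocycles}
Let $K$ be $\SLC$ or $\PSLC$.
A \emph{$K$-cocycle} consists of elements $A_h\in K$ for the half-edges and $B_f\in K$ for the interior edges, such that
\begin{align}
A_hA_{h^+}A_{h^-}&=I &&\text{at each vertex of $V$},\label{eq:vertex}\\
B_fA_kB_f^{-1}&=A_h^{-1} &&\text{for each interior edge}.\label{eq:edge}
\end{align}
A \emph{gauge transformation} $(Q_v)\in K^V$ conjugates the three $A_h$ at $v$ by $Q_v$, and replaces $B_f$ by $Q_vB_fQ_w^{-1}$.
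Fix a base point $v_0\in V$.

\begin{lemma}
\label{lem:cocycle}
Substituting $A_h$ for $\gamma_h$ and $B_f$ for $f$ in loops at $v_0$ gives a bijection from gauge classes of $K$-cocycles to conjugacy classes of representations $\pi_1(S,v_0)\to K$.
\end{lemma}

\begin{proof}
Up to homotopy, a pair of pants is its three loops $\gamma_h$ with a triangle attached, and the annulus around a curve of $C$ adds the edge $f$ and a square.
The attaching words are \eqref{eq:relations}.
Hence cocycles are the homomorphisms from the fundamental groupoid $\pi_1(S,V)$ to $K$.
Choose a path from $v_0$ to each other vertex of $V$.
Such a homomorphism amounts to a representation of $\pi_1(S,v_0)$ and arbitrary values on these paths.
A gauge transformation makes these values $I$, and the gauge transformations which keep them so are the constant ones.
\end{proof}

\section{Eigenvalue and twist parameters}
\label{sec:parameters}

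\subsection{Eigenvalue parameters}
Let $e=(e_f)$ assign a number in $\C\setminus\{0,\pm1\}$ to each of the $m$ edges of $G$.
For a half-edge $l$ of an edge $f$, put $a_l=e_f$ if $f$ leaves the vertex along $l$, and $a_l=e_f^{-1}$ if it arrives along $l$.
Let $E(S,C)$ be the set of $e$ for which the inequalities of Proposition \ref{prop:pants}(2) hold at every vertex of $V$.
The parameter space is
\[
\cP=E(S,C)\times(\C^*)^n\subset\C^{6g-6+3b}.
\]

\begin{definition}
\label{def:framed}
A \emph{framed cocycle} $(A,B,e)$ consists of
\begin{enumerate}
\item an assignment $e$ as above, and matrices $A_h\in\SLC$ with eigenvalue $a_h$ which form an irreducible solution of \eqref{eq:vertex} at each vertex;
\item elements $B_f\in\PSLC$ such that \eqref{eq:edge} holds \emph{as an equality in $\SLC$}.
\end{enumerate}
The $e_f$ are its \emph{eigenvalue parameters}.
We write $x_h$ and $y_h$ for the eigenlines of $A_h$ belonging to $a_h$ and $a_h^{-1}$.
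\end{definition}

Let $Z$ be the set of framed cocycles.
The gauge group $\PSLC^V$ acts on $Z$ by the same formulae as before, leaving $e$ unchanged.

\subsection{Twist parameters}
Let $(A,e)$ be as in Definition \ref{def:framed}(1), and let $f$ be an interior edge.
The six fixed points at each vertex are distinct, so there are unique M\"obius transformations
\[
\varphi_f:(x_h,y_h,x_{h^+})\mapsto(\infty,0,1),\qquad
\psi_f:(x_k,y_k,x_{k^-})\mapsto(\infty,0,-1).
\]

\begin{lemma}
\label{lem:glue}
The solutions $B_f\in\PSLC$ of \eqref{eq:edge} correspond bijectively to the numbers $t_f\in\C^*$, by
\begin{equation}
\label{eq:twist}
\varphi_fB_f\psi_f^{-1}(z)=t_fz.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $A_k$ acts on the lines $x_k,y_k$ by $e_f^{-1},e_f$.
The matrix $A_h^{-1}$ acts on $x_h,y_h$ by the same two distinct numbers.
So \eqref{eq:edge} holds if and only if $B_fx_k=x_h$ and $B_fy_k=y_h$.
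This says that $\varphi_fB_f\psi_f^{-1}$ fixes $\infty$ and $0$.
\end{proof}

The $t_f$ are the \emph{twist parameters} of a framed cocycle.
They are gauge invariant, since a gauge transformation replaces $\varphi_f,\psi_f$ by $\varphi_fQ_v^{-1},\psi_fQ_w^{-1}$.
An $\SLC$-representation satisfying (C1) and (C2), with a choice of eigenvalues, thus has parameters $(e,t)$.
The parameters of a liftable $\PSLC$-representation are those of its lifts.

\begin{remark}
These are the parameters of \cite[\S\S 5--6]{kabaya}.
The points called $x_1,y_1,x_2,x_5$ there are our $x_h,y_h,x_{h^+},B_fx_{k^-}$.
This is also so for $v=w$, where \cite{kabaya} passes to a covering that unwraps $f$.
The twist is defined there by requiring that $z\mapsto-tz$ send $x_2$ to $x_5$, in a coordinate with $(x_1,y_1)=(\infty,0)$.
In the coordinate $\varphi_f$ the four points are $\infty,0,1,-t_f$, so $t=t_f$.
\end{remark}

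\section{Normal form and matrix generators}
\label{sec:generators}

\subsection{Normal form}
Number the half-edges at each vertex $1,2,3$ counterclockwise.
A framed cocycle is \emph{normalized} if $(x_1,x_2,x_3)=(\infty,0,1)$ at every vertex.

\begin{proposition}
\label{prop:normal}
Every framed cocycle is normalized by exactly one element of $\PSLC^V$, and $(e,t)$ is a bijection from the normalized framed cocycles onto $\cP$.
Hence $Z/\PSLC^V=\cP$.
\end{proposition}

\begin{proof}
The first claim is simple transitivity on triples, applied at each vertex.
By Proposition \ref{prop:pants}, the normalized data $(A,e)$ correspond bijectively to the points $e\in E(S,C)$.
Each $B_f$ is subject only to its own equation \eqref{eq:edge}.
So by Lemma \ref{lem:glue} the choices of $B$ correspond bijectively to the points $t\in(\C^*)^n$.
\end{proof}

The normalized cocycle is explicit.
Its matrices $A_h$ are given by \eqref{eq:pants}.
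To find $B_f$, put
\[
R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
\eta_h=\frac{1-a_ha_{h^-}/a_{h^+}}{1-a_h^2},
\]
so that $R$ acts by $\infty\mapsto0\mapsto1\mapsto\infty$.
If $h$ has number $i$, then $R^{1-i}$ sends $(x_h,x_{h^+},x_{h^-})$ to $(\infty,0,1)$.
It therefore conjugates $A_h$ to the first matrix of \eqref{eq:pants} for the triple $(a_h,a_{h^+},a_{h^-})$, whose finite fixed point is $\eta_h$.
Thus $y_h=R^{i-1}(\eta_h)$, and $\eta_h\neq0,1$ because the six fixed points are distinct.
If $k$ has number $j$, we get
\[
\varphi_fR^{i-1}(z)=1-\frac{z}{\eta_h},\qquad
\psi_fR^{j-1}(z)=\frac{\eta_k-z}{1-\eta_k},
\]
and \eqref{eq:twist} becomes, in $\PGLC$,
\begin{equation}
\label{eq:B}
B_f=R^{i-1}
\begin{pmatrix}\eta_ht_f&\eta_h(1-\eta_k-\eta_kt_f)\\0&1-\eta_k\end{pmatrix}
R^{1-j}.
\end{equation}
The determinant $t_f\eta_h(1-\eta_k)$ of this matrix vanishes nowhere on $\cP$.

\subsection{$\PSLC$-representations}
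Let $H$ be the group of signs $\epsilon=(\epsilon_f)\in\{\pm1\}^m$ whose product over the three half-edges at each vertex of $V$ is $1$.
These are the relative $1$-cycles modulo $2$, so $H=H_1(G,\partial G;\Zt)$.
The group $H$ acts on $Z$ by multiplying $e_f$, and the matrices $A_l$ at the ends of $f$, by $\epsilon_f$.
The group $W=(\Zt)^m$ acts on $Z$ by changing the choice of eigenvalues: it inverts some of the $e_f$ and keeps $A$ and $B$.
These two actions commute with each other and with the gauge group.
By Proposition \ref{prop:normal} they descend to $\cP$.

\begin{theorem}[Kabaya]
\label{thm:PSL}
Every $(e,t)\in\cP$ is a system of eigenvalue and twist parameters of a liftable $\PSLC$-representation satisfying {\rm(C1)} and {\rm(C2)}.
Its matrices, taken in $\PGLC$, have entries in $\mathbb{Q}(e,t)$ and define a rational map, regular at every point,
\[
\Phi:E(S,C)\times(\C^*)^{3g-3+b}\to X'_{PSL}(S,C).
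\]
The group $H_1(G,\partial G;\Zt)$ acts on the first factor only, and $\Phi$ induces a bijection
\[
\Bigl(\bigl(E(S,C)/H_1(G,\partial G;\Zt)\bigr)\times(\C^*)^{3g-3+b}\Bigr)\Big/(\Zt)^{3g-3+2b}
\to X'_{PSL}(S,C).
\]
\end{theorem}

\begin{proof}
A framed cocycle projects to a $\PSLC$-cocycle, by forgetting $e$ and the signs of the $A_h$.
The projection is liftable, since arbitrary lifts of the $B_f$ give an $\SLC$-cocycle.
By Lemma \ref{lem:cocycle} and Proposition \ref{prop:normal} we obtain the map
\[
\Phi:\cP=Z/\PSLC^V\to X'_{PSL}(S,C),
\]
and $\Phi(e,t)$ has parameters $(e,t)$.
Each element of $\pi_1(S,v_0)$ is sent to a fixed word in the matrices \eqref{eq:pants} and \eqref{eq:B}, which proves rationality and regularity.
The map $\Phi$ is onto: given a point of $X'_{PSL}(S,C)$, take a cocycle of one of its lifts and choose eigenvalues.

Suppose that $(A,B,e)$ and $(A',B',e')$ have the same image.
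After a gauge transformation they project to the same $\PSLC$-cocycle, so $B'=B$ and $A'_h=\epsilon_hA_h$ for some signs $\epsilon_h$.
By \eqref{eq:edge} the two ends of an interior edge have the same sign, and then $\epsilon\in H$ by \eqref{eq:vertex}.
Comparing eigenvalues gives $e'_f=\epsilon_fe_f^{\pm1}$.
So the two framed cocycles differ by an element of $H\times W$.
Conversely, $H\times W$ does not change the projection.
Thus the fibres of $\Phi$ are the orbits of $H\times W$.
Finally, $H$ changes none of $x_h,y_h,B_f$, so it fixes $t$.
\end{proof}

\subsection{$\SLC$-representations}

\begin{theorem}[Kabaya]
\label{thm:SL}
There is a connected covering $Y\to\cP$ with covering group $H^1(G;\Zt)$, to which the action of $W$ lifts, and a map $Y\to X_{SL}(S,C)$ lying over $\Phi$ which induces a bijection
\[
Y/(\Zt)^{3g-3+2b}\to X_{SL}(S,C).
\]
\end{theorem}

\begin{proof}
A lift of $B_f$ to $\SLC$ is the matrix \eqref{eq:B} divided by a square root $s_f$ of its determinant.
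So the normalized framed cocycles with a lift of every $B_f$ form the space
\[
\widetilde Y=\{(e,t,s)\in\cP\times(\C^*)^n\mid s_f^2=t_f\eta_h(1-\eta_k)\text{ for all interior edges }f\}.
\]
It covers $\cP$ with group $\{\pm1\}^n$.
It is connected, since $(e,s)$ identifies it with $E(S,C)\times(\C^*)^n$.
A central gauge transformation $(\sigma_v)\in\{\pm1\}^V$ acts on it by $s_f\mapsto\sigma_vs_f\sigma_w$.
This is the coboundary map of the graph formed by $V$ and the interior edges, which is a deformation retract of $G$.
Hence $Y=\widetilde Y/\{\pm1\}^V$ covers $\cP$ with group $H^1(G;\Zt)$.

Now consider the pairs of an $\SLC$-cocycle satisfying (C1) and (C2) and a choice $e$ of eigenvalues.
These are the framed cocycles with a lift of every $B_f$.
By Proposition \ref{prop:normal}, each pair is moved into $\widetilde Y$ by an element of $\SLC^V$ which is unique up to $\{\pm1\}^V$.
So $Y$ is the set of gauge classes of pairs.
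By Lemma \ref{lem:cocycle}, a point of $Y$ is therefore a point of $X_{SL}(S,C)$ with a choice of eigenvalues.
The group $W$ acts simply transitively on these choices, and forgetting them gives the required map.
\end{proof}

\begin{remark}
The group $W$ acts on $\cP$ by regular maps and on $Y$ by holomorphic maps.
Indeed, after a change of eigenvalues, the gauge transformation which restores the normalization sends three of the six points $x_h,y_h$ at each vertex to $\infty,0,1$.
It is thus a regular function of $e$, and it has local holomorphic lifts to $\SLC^V$.
The new $t_f$ and $s_f$ are read off from the diagonal of the triangular factor in \eqref{eq:B}.
\end{remark}

\section{Example and complement}
\label{sec:example}

\subsection{One-holed torus}
Here $V$ is a single vertex.
Let the interior edge leave along half-edge $1$ and arrive along half-edge $3$, and orient the remaining edge outward.
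Then $(a_1,a_2,a_3)=(e_1,e_2,e_1^{-1})$ and
\[
\eta_1=\frac{1-e_2}{e_2(e_1^2-1)},\qquad \eta_3=\frac{e_1^2-e_2}{e_1^2-1}.
\]
Formulae \eqref{eq:pants} and \eqref{eq:B} give the generators
\[
\begin{pmatrix}e_1&e_1^{-1}-e_1^{-1}e_2^{-1}\\0&e_1^{-1}\end{pmatrix},\qquad
\begin{pmatrix}(e_1^2-e_2)t+1-e_2&(e_2-1)(t+1)\\ e_2(e_1^2-1)&-e_2(e_1^2-1)\end{pmatrix},
\]
the second up to a scalar.
They agree in $\PGLC$ with those of \cite[\S 8.2]{kabaya}.

\subsection{Non-liftable representations}
These occur only for closed $S$.
Kabaya notes that they can be parametrized by a more complicated construction, which he does not carry out.
Here one sign has to be changed.

Lift all entries of a $\PSLC$-cocycle to $\SLC$.
Each relation then holds up to a sign.
These signs form a $2$-cochain on the complex in the proof of Lemma \ref{lem:cocycle}, and changing the lifts changes it by an arbitrary coboundary.
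Every generator occurs twice in the relations \eqref{eq:relations}, so a cochain with a single minus sign is not a coboundary.
It therefore represents the non-zero element of $H^2(S;\Zt)=\Zt$.
Hence the non-liftable cocycles are exactly the projections of the solutions in $\SLC$ of \eqref{eq:vertex} and \eqref{eq:edge}, with $I$ replaced by $-I$ at the one vertex $v_0$.

Make the same replacement in Definition \ref{def:framed}, and at $v_0$ apply Proposition \ref{prop:pants} to the matrices $-A_h$ and their eigenvalues $-a_h$.
The condition on $e$ at $v_0$ becomes $a_1^{\pm1}a_2^{\pm1}a_3^{\pm1}\neq-1$, and the $\eta_h$ there are formed from the $-a_h$.
With these changes, the proofs of Proposition \ref{prop:normal} and Theorem \ref{thm:PSL} give the same bijection for the non-liftable representations satisfying (C1) and (C2).

\end{document}
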